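\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\UU}{\mathcal U}
\newcommand{\XX}{\mathcal X}
\newcommand{\JJ}{\mathcal J}
\newcommand{\en}{\mathsf e}
\newcommand{\nn}{\mathsf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{The Vlasov--Maxwell system with Maxwell boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all data of finite energy and entropy, we construct global solutions of the three-dimensional Vlasov--Maxwell and cutoff Vlasov--Maxwell--Boltzmann systems in a perfectly conducting vessel which re-emits the particles diffusely. The boundary condition holds as an equality, for Maxwell's law and for general scattering kernels. For relativistic particles the solutions are renormalized. For classical particles they are increasing limits of bounded weak solutions, and they are renormalized below the speed of light. We also prove that the $L^q$ theory known for specular and absorbing walls is false for diffuse walls: for every $q>1$, arbitrarily small data can leave $L^q$ instantaneously.
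\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020)}: 35Q83, 35Q61, 76P05.

\noindent\textbf{Keywords}: Vlasov--Maxwell and Boltzmann equations, diffuse reflection, scattering kernels, Darroz\`es--Guiraud information, trace theorems, ill-posedness.

\tableofcontents

\section{Introduction and main results}

A plasma occupies a smooth bounded domain $\Omega\subset\R^3$ with outer normal $\nn$. It is described by a density $f(t,x,p)\ge0$ on the phase space $\OO=\Omega\times\R^3$. A particle of momentum $p$ has energy $\en(p)$ and velocity $v=\nabla\en(p)$, where
\[
\en(p)=\sqrt{1+|p|^2}\ \ \text{(relativistic case)}\quad\text{or}\quad \en(p)=|p|^2/2\ \ \text{(classical case)}.
\]
The speed of light is $1$. We write $\Sigma=\partial\Omega\times\R^3$, $\Sigma_\pm=\Sigma\cap\{\pm\nn\cdot v>0\}$, and $\Sigma^x_\pm$ for the sections at $x\in\partial\Omega$. The rest of $\Sigma$ is the grazing set.

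The wall has temperature $\Theta>0$. Its Maxwellian $M=c_\Theta\exp(-\en/\Theta)$ is normalized so that $d\mu_x=M|\nn\cdot v|\,dp$ has mass one on $\Sigma^x_\pm$. A \emph{wall law} is a Borel family of probability measures $\pi_x(dp',dp)=\varpi_x(p,dp')\mu_x(dp)$ on $\Sigma^x_+\times\Sigma^x_-$ whose two marginals are $\mu_x$. It links the restrictions $\gamma_\pm f$ of the trace $\gamma f$ to $\Sigma_\pm$ by
\begin{equation}\label{bc}
\gamma_-f=\RR\gamma_+f:=M\,\PP(\gamma_+f/M),\qquad \PP\phi(p)=\int\phi(p')\,\varpi_x(p,dp').
\end{equation}
This covers every non-negative scattering kernel which conserves the mass flux and fixes $M$. We call the law \emph{diffusive} if $\mu_x\otimes\mu_x\ll\pi_x$ for a.e.\ $x$. Positive kernels, such as that of Cercignani and Lampis, are diffusive. So is Maxwell's law
\begin{equation}\label{maxlaw}
\RR g(p)=(1-\alpha)\,g(p-2(p\cdot\nn)\nn)+\alpha M(p)\int_{\Sigma^x_+}g\;\nn\cdot v\,dp,\qquad0<\alpha\le1 .
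\end{equation}

Inside the vessel, $f$ and the field $F=(E,B)$ obey
\begin{gather}
\Lambda_Ff:=\partial_tf+v\cdot\nabla_xf+\dv_p(Kf)=Q(f),\qquad K=K[F]=E+v\times B,\label{vl}\\
\partial_tE=\curl B-j,\quad\partial_tB=-\curl E,\quad\dv E=\rho,\quad\dv B=0,\quad\nn\times E|_{\partial\Omega}=0,\label{mx}
\end{gather}
with $(\rho,j)=\int(1,v)f\,dp$. Note that $\dv_pK=0$. We understand \eqref{mx} weakly; the condition $\nn\times E=0$ means that the test functions for Faraday's law need not vanish on $\partial\Omega$.

The collision term is $Q=Q^+-Q^-$, where $Q^+(f)\,dp$ and $Q^-(f)\,dp$ are the first marginals of $f'f'_*\,W$ and $ff_*\,W$. Here $W(dp,dp_*,dp',dp'_*)\ge0$ is a Radon measure, and $f_*=f(p_*)$, etc. We assume that $W$ is invariant under exchange of the two particles and under exchange of primed and unprimed variables, that it is carried by $\{\en+\en_*=\en'+\en'_*\}$, and that its $(p,p_*)$-marginal is at most
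\begin{equation}\label{cut}
C(1+|v|)(1+|v_*|)\,dp\,dp_*.
\end{equation}
Hard spheres, cutoff hard potentials and bounded relativistic cross sections are included. The choice $W=0$ gives the Vlasov--Maxwell system.

Data $(f_{in},F_{in})$ are \emph{admissible} if $f_{in}\ge0$, the two divergence constraints hold, and the free energy
\[
\FF(f,F)=\int_\OO h(f/M)\,M\,dx\,dp+\frac1{2\Theta}\int_\Omega|F|^2dx,\qquad h(s)=s\log s-s+1,
\]
is finite. It controls the mass, the energy and the entropy. The wall dissipates it at the rate $\DD(\gamma_+f/M)$, where
\[
\DD(\phi)=\int_{\partial\Omega}\iint b\bigl(\phi(p'),\PP\phi(p)\bigr)\,d\pi_x\,d\sigma_x,\qquad b(r,s)=r\log\frac rs-r+s\ge0 .
\]
When $h(\phi)$ is integrable, this is the Darroz\`es--Guiraud information $\int_{\Sigma_+}h(\phi)\,d\mu\,d\sigma-\int_{\Sigma_-}h(\PP\phi)\,d\mu\,d\sigma$.

The product $Kf$ is not defined by these bounds, so we must say what a solution is. A quadruple $(u,S,u_0,\gamma u)$ satisfies the Green formula for a test function $\varphi\in C_c^\infty([0,\infty)\times\overline\OO)$ if, with absolutely convergent integrals,
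\begin{equation}\label{green}
\int_0^\infty\!\!\int_\OO(u\,\Lambda_F\varphi+S\varphi)+\int_\OO u_0\,\varphi(0)=\int_0^\infty\!\!\int_\Sigma\gamma u\;\varphi\;\nn\cdot v .
\end{equation}

\begin{defin}
Let $f$, $\gamma f\ge0$ and $F$ satisfy \eqref{mx} with $F(0)=F_{in}$, and \eqref{bc} almost everywhere. The solution is called
\begin{itemize}
\item \emph{distributional} if $(f,Q(f),f_{in},\gamma f)$ satisfies \eqref{green} for all $\varphi$ vanishing near the grazing set;
\item \emph{renormalized on} an open set $V$ of momenta if $(\beta(f),\beta'(f)Q(f),\beta(f_{in}),\beta(\gamma f))$ satisfies \eqref{green} for all $\varphi$ supported in $\{p\in V\}$ and all $\beta\in C^1$ with $\beta'$ compactly supported, and \emph{renormalized} if $V=\R^3$;
\item \emph{quasi-bounded} if there are quadruples $(g_k,S_k^+-S_k^-,g_k(0),\gamma g_k)$ satisfying \eqref{green} for all $\varphi$, with each $g_k\ge0$ bounded and $S^\pm_k\ge0$ locally integrable up to the boundary, such that almost everywhere
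\[
g_k\nearrow f,\qquad S_k^\pm\nearrow Q^\pm(f),\qquad g_k(0)\nearrow f_{in},\qquad\gamma g_k\nearrow\gamma f .
\]
\end{itemize}
\end{defin}

For $W=0$, a quasi-bounded solution is thus an increasing limit of bounded weak solutions of the Vlasov equation, all driven by the same self-consistent field $F$. The name is borrowed from potential theory.

\begin{theo}\label{th:ex}
Consider either relativistic particles and an arbitrary wall law, or classical particles and a diffusive wall law. For all admissible data there is a global solution of \eqref{bc}, \eqref{vl}, \eqref{mx}, weakly continuous in time with values in $L^1(\OO)\times L^2(\Omega)$, with the following properties.
\begin{enumerate}
\item It is quasi-bounded, $\gamma f$ is finite a.e., and $\gamma_-f=\RR\gamma_+f$ a.e.
\item It is renormalized on $\{|v|<1\}$. In the relativistic case it is therefore a renormalized solution, and moreover $f\in C([0,\infty);L^1(\OO))$.
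\item For all $t\ge0$, we have $\int_\OO f(t)=\int_\OO f_{in}$ and
\[
\FF(f(t),F(t))+\int_0^t\DD(\gamma_+f/M)\,ds\le\FF(f_{in},F_{in}).
\]
\end{enumerate}
\end{theo}

One might hope that data in $L^q$ give solutions in $L^q$, as they do for specular or absorbing walls. The second result shows that they do not.

\begin{theo}\label{th:non}
Let $W=0$, take the law \eqref{maxlaw} with constant $\alpha$, and suppose that $\partial\Omega$ contains a flat disc. The particles may be relativistic or classical. Let $1<q\le\infty$, $\eta>0$, and let $(\bar f,\bar F)\in L^q\times L^\infty$ be admissible, for instance zero. There are admissible data with
\[
\|f_{in}-\bar f\|_{L^q}+\|F_{in}-\bar F\|_{L^2}\le\eta,\qquad f_{in}=\bar f\ \text{ for }|p|>1,
\]
for which no renormalized solution, on any interval $[0,T)$, satisfies
\begin{equation}\label{Lq}
\operatorname*{ess\,sup}_{0<t<T}\Bigl(\|f(t)\|_{L^q}+\int_\OO(1+\en)f(t)+\|F(t)\|_{L^2}\Bigr)<\infty .
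\end{equation}
If $q>2$, no distributional solution satisfies \eqref{Lq} either. If $q=\infty$ and $\bar f$ has a positive lower bound on $\{|p|\le1\}$, one can take $f_{in}=\bar f$.
\end{theo}

Weak solutions of the Vlasov--Maxwell system in the whole space are due to DiPerna and Lions \cite{DLvm}; see also \cite{Re}. Guo \cite{Gu} treated a perfect conductor with inflow or specular reflection, and Weber \cite{We} a container immersed in an external field. All these constructions rest on an $L^q$ bound for $f$ with $q\ge2$. For relativistic particles in a half-space, Cao and Kim \cite{CK} obtained local Lipschitz solutions, including for diffuse reflection, and Jang and Kim \cite{JK} obtained global solutions near steady states with inflow and strong gravity. Global regularity of the one-species relativistic system without boundary is the subject of the recent preprint \cite{OA}. For the cutoff Vlasov--Maxwell--Boltzmann system without boundary, weak limits of renormalized equations were used by Lions \cite{Li} and by Ars\'enio and Saint-Raymond \cite{AS}. Our quasi-bounded solutions are close relatives of theirs.

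Large data theory with diffuse walls began with the Boltzmann equation \cite{Ham,AM}, where \eqref{bc} was obtained as an inequality. Mischler \cite{Mi} proved the equality for Maxwell's law, for Boltzmann, Vlasov--Poisson and Fokker--Planck models. He noted that his method seemed not to reach the Vlasov--Maxwell system, and he left general kernels open. We go beyond \cite{Mi} in three respects.

\smallskip
$\bullet$ The Poisson equation is replaced by the full Maxwell system, whose field is only square integrable.

$\bullet$ This is done for general scattering kernels, with or without collisions.

$\bullet$ Working with the entropy alone is shown to be unavoidable within the scale of Lebesgue spaces.

\smallskip
The results have limits. We do not prove uniqueness, nor that the solutions for classical particles are renormalized on $\{|v|\ge1\}$. Theorem \ref{th:non} uses rough initial fields and says nothing about smooth ones.

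The proof of Theorem \ref{th:ex} has three steps.

\smallskip
$\bullet$ In the interior we pass to the limit in the truncations $f_n\wedge k$ of approximate solutions, using velocity averaging and the treatment of the collision term in \cite{DLb}.

$\bullet$ On the wall we have no $L^1$ bound on the flux, because the Maxwell stress has no sign. We use the renormalized convergence of \cite{Mi}, and show that the dissipation alone gives \eqref{bc}, as an equality in $[0,\infty]$.

$\bullet$ It remains to exclude infinite traces. For this the limit must be renormalized at the wall, which in \cite{Mi} comes from a $W^{1,1}$ bound on the force. We use instead the absence of resonance between light and slower particles. That idea goes back to \cite{GS,BGP}, and Jabin and Masmoudi \cite{JM} applied it to flows in vacuum fields; see also \cite{BBN} for renormalization under fractional regularity. We need it up to the boundary, where interior regularity alone does not ensure uniqueness \cite{CDS}, for fields defined only in $\Omega$, and for currents which may fail to be in $L\log L$.

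\smallskip
Section 2 proves Theorem \ref{th:non}. Section 3 treats the reflection operator and Section 4 the trace. Section 5 proves Theorem \ref{th:ex}.

\section{An instructive example: particles pressed against the wall}

\subsection{Velocity averages}

We use the following form of the averaging lemma, here and in Section 5.

\begin{lem}\label{lem:av}
Let $D\subset\R^4$ be bounded and open, $r>2$, and $F_n\wto F$ in $L^2(D)$. Suppose that, for every ball $V$, $g_n\wto g$ in $L^r(D\times V)$ and $\Lambda_{F_n}g_n$ is bounded in $L^1(D\times V)$. Then $\int g_n\psi\,dp\to\int g\psi\,dp$ in $L^2(D)$ for $\psi\in C_c^\infty(\R^3)$. Consequently $\int_{D\times\R^3}g_n\Lambda_{F_n}\varphi\to\int_{D\times\R^3}g\,\Lambda_F\varphi$ for $\varphi\in C_c^\infty(\R^7)$.
\end{lem}

Indeed, $(\partial_t+v\cdot\nabla_x)g_n$ is bounded in $L^1+\dv_pL^1$ locally, and $p\mapsto v$ is a diffeomorphism onto its image. Bounded sets of $L^1$ are locally compact in $W^{-1,s}$ for $s>1$ close to $1$. So \cite{PS} gives compactness of the averages in $L^1_{loc}(D)$, and the $L^r$ bound turns it into compactness in $L^2(D)$.

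\subsection{The linear problem}

In the rest of this section $W=0$, the law is \eqref{maxlaw}, and $q\in(1,\infty]$ is fixed. Write $x=(x',x_3)$. In $\{x_3>0\}$ the constant field $F^0=(-e_3,0)$ solves Maxwell's equations in vacuum, with $\nn\times E=0$. It pushes a thick layer of particles onto the wall, which cools them into a thin layer. We express this with test functions. The adjoint of $\RR$ is
\[
\RR^*\varphi(p)=(1-\alpha)\varphi(p_1,p_2,-p_3)+\alpha\int_{p_3>0}\varphi\,d\mu .
\]

\begin{lem}\label{lem:lin}
For every $A>0$ there exist $L\ge\tau>0$, the indicator $g_0$ of a set $\{|x'|<R,\ 0<x_3<H,\ |p|<1\}\subset\{|x|<L\}$, a cutoff $\zeta\in C_c^\infty(\{p_3<0\};[0,1])$, and smooth functions $\psi,\varphi_0,\dots,\varphi_I\ge0$ on $\{t\ge0,\,x_3\ge0\}$ with the following properties. These functions are compactly supported in $\{t<\tau,\,|x|<L\}$, they vanish near the grazing set, and
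\begin{gather}
\Lambda_{F^0}\varphi_0=-\psi,\quad\Lambda_{F^0}\varphi_{i+1}=0;\qquad\varphi_0=0,\quad\varphi_{i+1}=\zeta\,\RR^*\varphi_i\ \text{ on }\Sigma_+,\label{dual}\\
\sum_i\int g_0\,\varphi_i(0)>A\,\tau\,\|g_0\|_{L^q}\sup_t\|\psi(t)\|_{L^{q'}} .\label{gain}
\end{gather}
\end{lem}

\begin{proof}
Let $Z_t$ be the motion of a particle under the force $-e_3$. At the wall it is reflected specularly with probability $1-\alpha$, and re-emitted with law $\mu$ otherwise. A flight leaving the wall with momentum $p$ lasts $2p_3$. Thus $(x_3,p)$ regenerates at each re-emission, and the cycles have finite mean length.

Fix $0\le\psi_0(x_3,p)\in C_c^\infty(\{x_3>0\})$, not identically zero. Its mean integral over a cycle is positive, since $M>0$ and every point lies on a flight issued from the wall. By the law of large numbers, $\tau^{-1}\int_0^\tau\psi_0(Z_t)\,dt\to c_0>0$ almost surely, with $c_0$ independent of the starting point.

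Given $H$, take the starting point uniformly distributed in $\{0<x_3<H,\,|p|<1\}$. By bounded convergence there are $\tau$ and $\theta\in C_c^\infty((0,\tau);[0,1])$ with $\mathbb E\int\theta(t)\psi_0(Z_t)\,dt\ge\frac34c_0\tau$. For $R$ large, the paths whose lateral displacement on $[0,\tau]$ stays below $R$ contribute at least $\frac12c_0\tau$. Set $\psi=\theta(t)\chi(x'/R)\psi_0$, where $\chi\ge0$ is a fixed cutoff equal to $1$ on $\{|x'|\le2\}$. Then, with constants independent of $H$,
\[
\int g_0(z)\,\mathbb E_z\!\int\psi(t,Z_t)\,dt\,dz\ge c\,\tau HR^2,\qquad\|g_0\|_{L^q}\sup_t\|\psi(t)\|_{L^{q'}}\le CH^{1/q}R^2 .
\]
Choose $H$ so that $cH^{1-1/q}>CA$.

Let $s(z)\ge0$ be the time at which the flight from $z$ reaches $\Sigma_+$. It is smooth off the grazing set. Define
\[
\varphi_0(t,z)=\int_0^{s}\psi(t+s',Z_{s'})\,ds',\qquad\varphi_{i+1}(t,z)=(\zeta\RR^*\varphi_i)(t+s,Z_{s-}).
\]
Each $\varphi_i$ is supported on flights ending in a compact subset of $\Sigma_+$. So it is smooth, compactly supported and zero near the grazing set, and \eqref{dual} holds. As $I\to\infty$ and $\zeta\nearrow\one_{p_3<0}$, the sum $\sum_i\varphi_i(0,z)$ increases to $\mathbb E_z\int\psi(t,Z_t)\,dt$. This gives \eqref{gain}. Finally take $L$ large.
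\end{proof}

\subsection{The nonlinear problem}

Keep the objects of Lemma \ref{lem:lin}, and put $B^+=\{|x|<3L,\ x_3>0\}$ and $D=(0,\tau)\times B^+$. Let $\|g\|_*$ be the norm of $L^q(D\times\R^3,\tau^{-1}dt\,dx\,dp)$.

\begin{lem}\label{lem:cell}
For every $C_0$ there is $\eps>0$ with the following property. Let $F$ solve the two evolution equations of \eqref{mx} in $D$ with some current $j$, and $\nn\times E=0$ on $\{x_3=0\}$. Assume
\[
\int_D|F|^2\le C_0,\qquad\int_D|j|\le\eps,\qquad\|F(0)-F^0\|_{L^2(B^+)}\le\eps .
\]
Let $g\ge0$ solve $\Lambda_Fg=0$ in $D\times\R^3$, with \eqref{bc} on $\{x_3=0\}$ and $g(0)\ge g_0$, either in the renormalized sense or, if $q>2$, in the distributional sense. Then $\|g\|_*>A\|g_0\|_{L^q}$.
\end{lem}

\begin{proof}
Choose $C_1\ge1$ with $\RR\zeta\le C_1$. In the renormalized case set $k_i=C_1^{I-i}$, and in the distributional case $k_i=\infty$. In both cases $g^i=g\wedge k_i$ satisfies the Green formula, $g^i(0)\ge g_0$, and
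\[
\RR(\zeta\,\gamma_+g^{i+1})\le(\RR\gamma_+g)\wedge(C_1k_{i+1})=\gamma_-g^i .
\]
Test $g^i$ with $\varphi_i$ and add. By \eqref{dual}, the outgoing term of index $i+1$ is at most the incoming term of index $i$. Hence
\begin{equation}\label{sub}
\sum_i\int g_0\,\varphi_i(0)\le-\sum_i\int g^i\,\Lambda_F\varphi_i .
\end{equation}

Suppose that $(g_n,F_n)$ are counterexamples with $\eps_n\to0$. A weak limit of $F_n$ solves the vacuum equations with datum $F^0$. By reflection across $\{x_3=0\}$ and finite speed of propagation, it equals $F^0$ for $|x|<2L$. The functions $g_n^i$ are bounded in $L^\infty$, or in $L^q$ with $q>2$. Lemma \ref{lem:av} and \eqref{dual} show that, along a subsequence, the right side of \eqref{sub} has the limit
\[
\lim\int g_n^0\,\psi\le A\,\tau\,\|g_0\|_{L^q}\sup_t\|\psi(t)\|_{L^{q'}} .
\]
This contradicts \eqref{gain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:non}]
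\emph{Step 1. The data.} Take disjoint balls $U_k$, $k\ge1$, centered on the flat disc, in which $\Omega$ coincides with $\{x_3>0\}$. We perturb the data in each $U_k$, and omit the index $k$ from most objects.

Put $\eta_k=2^{-k-2}\eta$ and apply Lemma \ref{lem:lin} with $A=4k/\eta_k$. Choose a divergence-free field $E^1\in C_c^\infty(\{|x|<4L\})$ equal to $-e_3$ for $|x|<3L$. Put $E^2=-\frac{4\pi}3(H-x_3)_+\one_{|x'|<R}\,e_3$, so that $\dv E^2=\int g_0\,dp$ in $\{x_3>0\}$. Choose $w>0$ with
\[
2w\,(\|E^1\|_{L^2}+\|E^2\|_{L^2(x_3>0)})^2\le\eta_k^2,
\]
and let $\eps$ be given by Lemma \ref{lem:cell} for $C_0=4\tau k^2/w$.

For small $\ell$, the ball $U_k$ contains $N=\lceil w/\ell\rceil$ disjoint balls $B(x_i,4L\ell)$ centered on the wall, which we call cells. In each cell we add to $\bar f$ and $\bar E$ the functions
\[
\lambda\,g_0\Bigl(\frac{x-x_i}\ell,p\Bigr),\qquad\frac1\ell\,(E^1+\lambda\ell^2E^2)\Bigl(\frac{x-x_i}\ell\Bigr),\qquad\text{where }\lambda\,(N\ell^3)^{1/q}\|g_0\|_{L^q}=\eta_k .
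\]
The constraints are preserved. Since $q>1$, we have $\lambda\ell^2=O(\ell^{2-2/q})\to0$ as $\ell\to0$. For small $\ell$ the two perturbations in $U_k$ therefore have norm at most $\eta_k$, in $L^q$ and $L^2$ respectively.

Let $Z\subset\Omega$ be the part of $\Omega$ covered by these cells, so that $|Z|=O(\ell^2)$. If the sum in \eqref{Lq} is at most $k$, then for all $P\ge1$
\[
\int_Z|j|\,dx\le Ck\,(P^4|Z|^{1/q'}+P^{-1}).
\]
We fix $\ell$ so small that this bound, for a suitable $P$, is below $\eps w/(4\tau)$. We also require $\tau\ell\le1/k$ and $\lambda\ell^2\|E^2\|_{L^2(B^+)}+\ell\|\bar F\|_{L^\infty}|B^+|^{1/2}\le\eps$.

\emph{Step 2. The contradiction.} Suppose that a solution satisfies \eqref{Lq}, and take $k$ larger than both that supremum and $1/T$. In each cell of $U_k$ set
\[
(g,\tilde F,\tilde\jmath)(t,x)=(\lambda^{-1}f,\ \ell F,\ \ell^2j)(\ell t,x_i+\ell x).
\]
The Vlasov equation, the wall law and the evolution equations for the field keep their form. The averages over the $N$ cells of $\|g\|_*$, $\int_D|\tilde F|^2$ and $\int_D|\tilde\jmath|$ are at most
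\[
\frac k{\lambda(N\ell^3)^{1/q}}=\frac A4\|g_0\|_{L^q},\qquad\frac{\tau k^2}{N\ell}\le\frac{C_0}4,\qquad\frac\tau{N\ell}\cdot\frac{\eps w}{4\tau}\le\frac\eps4 .
\]
By Chebyshev's inequality, in some cell all three are at most four times these numbers. This contradicts Lemma \ref{lem:cell}.

If $q=\infty$ and $\bar f\ge c>0$ for $|p|\le1$, take $\lambda=c$ and $A=4k/c$, and add only the fields $\ell^{-1}E^1$. We still have $g(0)\ge g_0$, and the argument is unchanged.
\end{proof}

\section{Renormalized limits and the reflection operator}

Following \cite{Mi}, we say that non-negative functions $u_n$ \emph{r-converge} to $u$ if, for each integer $k$, $u_n\wedge k$ has a weak-$*$ limit $\bar u_k$ in $L^\infty$, and $\bar u_k\nearrow u$. Every sequence has an r-convergent subsequence. The limit may be infinite, and the next result allows this.

\begin{prop}\label{prop:wall}
Let $0\le\phi_n\in L^1((0,T)\times\Sigma_+,dt\,d\mu\,d\sigma)$ satisfy $\int_0^T\DD(\phi_n)\,dt\le C$. Suppose that $\phi_n$ r-converges to $\phi$ and that $\psi_n=\PP\phi_n$ r-converges to $\psi$. Then $\psi=\PP\phi$ a.e., and
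\begin{equation}\label{iff}
\phi(t,x,p')=\infty\iff\psi(t,x,p)=\infty\qquad dt\,d\pi_x\,d\sigma_x\text{-a.e.}
\end{equation}
If $\phi$ is finite a.e., then $\int_0^T\DD(\phi)\,dt\le\liminf\int_0^T\DD(\phi_n)\,dt$.
\end{prop}

\begin{proof}
The operator $\PP$ is a contraction in $L^2$, hence weakly continuous. From $\PP(\phi_n\wedge k)\le\psi_n\wedge k$ we get $\PP\bar\phi_k\le\bar\psi_k$, so $\PP\phi\le\psi$.

For the converse, fix integers $l\ge1$ and $L\ge3$. Where $\psi_n(p)>0$, write
\[
\psi_n(p)\wedge l=\int\frac{\psi_n(p)\wedge l}{\psi_n(p)}\,\phi_n(p')\,\varpi_x(p,dp').
\]
If $\phi_n(p')\le L\psi_n(p)$, the integrand is at most $\phi_n(p')\wedge Ll$. Otherwise it is at most $\phi_n(p')\le b(\phi_n(p'),\psi_n(p))/(\log L-1)$. Therefore
\[
\int\bigl(\psi_n\wedge l-\PP(\phi_n\wedge Ll)\bigr)_+\,dt\,d\mu\,d\sigma\le\frac C{\log L-1}.
\]
By weak lower semicontinuity the same bound holds for $\int(\bar\psi_l-\PP\phi)_+$. Letting $L\to\infty$ and then $l\to\infty$ gives $\psi\le\PP\phi$.

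The function $b$ is jointly convex. The formula $b(r,s)=\int_s^r(r-u)\,du/u$ shows that $b(r\wedge k,s\wedge k)\le b(r,s)$. Hence
\[
\int b\bigl(\bar\phi_k(p'),\bar\psi_k(p)\bigr)\,dt\,d\pi_x\,d\sigma_x\le\liminf\int_0^T\DD(\phi_n)\,dt .
\]
As $k\to\infty$, the integrand tends to $\infty$ wherever exactly one of $\phi(p')$ and $\psi(p)$ is infinite. Fatou's lemma gives the last two assertions.
\end{proof}

\section{A trace theorem for the Vlasov equation with a Maxwell field}

\subsection{Statement of the trace theorem}

Let $D=(t_0,t_1)\times\Omega$, with outer normal $\nu$. Write $y=(t,x)$ and $d(y)=\operatorname{dist}(y,\partial D)$. Let $V$ be an open ball of momenta with $v_*:=\sup_V|v|<1$, and put $\UU=D\times V$. Let $\Gamma$ be the set of $(y,p)\in\partial D\times V$ such that $y$ is not on an edge of $D$ and $\nu\cdot(1,v)\ne0$.

Suppose that $F\in L^2(D)$, $u\in L^\infty(\UU)$ and $\Lambda_Fu=S\in L^1(\UU)$. There is a unique \emph{weak trace} $\gamma u\in L^\infty(\Gamma)$ with
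\begin{equation}\label{weaktr}
\int_\UU(u\,\Lambda_F\varphi+S\varphi)=\int_\Gamma\gamma u\;\varphi\;\nu\cdot(1,v),\qquad\varphi\in C_c^\infty(\overline D\times V).
\end{equation}
Indeed, testing the equation with $\varphi\min(1,d/\eps)$ shows that the left side is bounded by $\|u\|_\infty\int_\Gamma|\varphi|\,|\nu\cdot(1,v)|$. This trace includes the values of $u$ at the times $t_0$ and $t_1$.

\begin{theo}\label{th:tr}
Let $F\in L^2(D)$ solve the four Maxwell equations in the interior of $D$, with $J=|\rho|+|j|$ such that
\begin{equation}\label{J}
J\log^{1/2}(2+J)\in L^1(D).
\end{equation}
Let $0\le u\in L^\infty(\UU)$ and $\Lambda_Fu=S\in L^1(\UU)$. Then, for all $\beta\in C^1(\R)$,
\[
\Lambda_F\beta(u)=\beta'(u)S\ \text{ in }\UU,\qquad\gamma\beta(u)=\beta(\gamma u)\ \text{ on }\Gamma .
\]
\end{theo}

\subsection{Proof of the trace theorem}

We first split the force into a derivative along free motion and a more regular remainder. Put $\XX=H^4(V;\R^3)\subset C^2(\overline V)$ and $\omega(s)=s\log(2+1/s)$. The function $\omega$ is increasing, $s\le2\omega(s)$, and $\omega(Cs)\le C\omega(s)$ for $C\ge1$.

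\begin{lem}\label{lem:dec}
There are Borel maps $G\in H^1(D;\XX)$ and $R:D\to\XX$, and Borel functions $a\in L^2(D)$ and $c\in L^1(D)$ with values in $[1,\infty]$, such that, at all points where $a$ and $c$ are finite,
\begin{gather}
K=(\partial_t+v\cdot\nabla_x)G+R,\qquad|F|+\|\nabla_yG\|_\XX+\|R\|_\XX\le a,\label{d1}\\
\|G(y)-G(y')\|_\XX\le|y-y'|\,(a(y)+a(y')),\label{d2}\\
\|R(y)-R(y')\|_\XX\le c(y)\,\omega\Bigl(\frac{|y-y'|}{d(y)}\Bigr)+c(y')\,\omega\Bigl(\frac{|y-y'|}{d(y')}\Bigr).\label{d3}
\end{gather}
Moreover, for every Lipschitz curve $Y$ in $D$ with $\int a(Y)\,dt<\infty$, the map $G\circ Y$ belongs to $W^{1,1}$, with derivative $\dot Y\cdot\nabla_yG(Y)$.
\end{lem}

\begin{proof}
Let $\mathcal M$ be the maximal operator on $\R^4$. Every Hilbert-valued $u\in H^1(\R^4)$ satisfies, off a null set (see \cite{Haj}),
\begin{equation}\label{haj}
\|u(y)-u(y')\|\le C|y-y'|\,\bigl(\mathcal M\|\nabla u\|(y)+\mathcal M\|\nabla u\|(y')\bigr).
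\end{equation}

\emph{Step 1. Splitting at unit scale.} Let $\Phi=(E,B)\in L^2(\R^4)$ be supported in the unit ball $B_1$, and put
\[
\sigma=(\partial_tE-\curl B,\ \partial_tB+\curl E,\ \dv E,\ \dv B).
\]
Then $(\partial_t^2-\Delta_x)\Phi$ is a linear combination of first derivatives of $\sigma$.

Fix $v_*<v_1<v_2<1$ and a smooth even partition $1=m_0+m_1+m_2$ of the frequency space $(\tau,\xi)$. We take $m_0$ compactly supported. We take $m_1,m_2$ zero near the origin, homogeneous of degree $0$ near infinity, and supported in $\{|\tau|\ge v_1|\xi|\}$ and $\{|\tau|\le v_2|\xi|\}$ respectively.

On the support of $m_1$ we have $|\tau+v\cdot\xi|\ge C^{-1}|(\tau,\xi)|$ for $p\in V$. Hence
\[
\widehat{G_0}=\frac{m_1\,K[\widehat\Phi]}{i(\tau+v\cdot\xi)}\qquad\text{satisfies}\qquad\|G_0\|_{H^1(\R^4;\XX)}\le C\|\Phi\|_{L^2}.
\]
The function $\Phi_0=m_0(D)\Phi$ obeys the same $H^1$ bound. Put $\Phi_2=m_2(D)\Phi\in L^2$. If $\chi\in C_c^\infty(B_2)$ equals $1$ on $B_1$, then $K[\Phi]=(\partial_t+v\cdot\nabla_x)G_\Phi+R_\Phi$ with
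\[
G_\Phi=\chi G_0,\qquad R_\Phi=\chi K[\Phi_0+\Phi_2]-G_0\,(\partial_t+v\cdot\nabla_x)\chi .
\]

\emph{Step 2. The elliptic part.} The wave operator is elliptic on the support of $m_2$. So $\Phi_2=\kappa*\sigma$, where $\widehat\kappa$ is a smooth symbol of order $-1$ and $|\nabla^l\kappa(y)|\le C|y|^{-3-l}$. Put
\[
U(y)=\mathcal M\sigma(y)+\sup_{r>0}\Bigl|\int_{|z-y|>r}\nabla\kappa(y-z)\,\sigma(z)\,dz\Bigr| .
\]
The map $\sigma\mapsto U$ is of weak type $(1,1)$ and bounded on $L^2$ \cite[Ch.\ I, \S7]{St}. Splitting $\sigma$ at height $\lambda$, we get
\[
|\{U>\lambda\}|\le\frac C\lambda\int_{|\sigma|>\lambda}|\sigma|+\frac C{\lambda^2}\int_{|\sigma|\le\lambda}|\sigma|^2 .
\]
Integration over $\lambda\ge1$ against $d\lambda/\log(2+\lambda)$ gives
\begin{equation}\label{Ulog}
\int_{B_2}\frac U{\log(2+U)}\le C+C\int|\sigma|\log^{1/2}(2+|\sigma|).
\end{equation}

Let $r=|y-y'|$ and $\bar U=\max(U(y),U(y'))$. We claim that $|\Phi_2(y)-\Phi_2(y')|\le Cr\bar U$. The region $|z-y|\le2r$ contributes at most $Cr(\mathcal M\sigma(y)+\mathcal M\sigma(y'))$. In the complement we use
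\[
\kappa(y-z)-\kappa(y'-z)=(y-y')\cdot\nabla\kappa(y-z)+O(r^2|y-z|^{-5}),
\]
which contributes at most $CrU(y)$. This proves the claim.

If $\bar U\le r^{-4}$, then $r\bar U\le4\omega(r)\bar U/\log(2+\bar U)$. If $\bar U>r^{-4}$, we use instead $|\Phi_2|\le r(|\Phi_2|^2+r^{-2})\le r(|\Phi_2|^2+\bar U^{1/2})$ at both points. In either case,
\[
|\Phi_2(y)-\Phi_2(y')|\le\omega(r)(c_0(y)+c_0(y')),\qquad c_0=C\Bigl(1+|\Phi_2|^2+\frac U{\log(2+U)}\Bigr).
\]
We apply \eqref{haj} to $G_0$ and $\Phi_0$, and multiply by the cutoffs. It follows that $G_\Phi,R_\Phi$ satisfy \eqref{d1}--\eqref{d3} on $\R^4$, with $d$ replaced by $1$, for functions $a_\Phi,c_\Phi\ge0$ supported in $B_2$ such that
\[
\int a_\Phi^2\le C\int|\Phi|^2,\qquad\int c_\Phi\le C\int_{B_1}\bigl(1+|\Phi|^2+|\sigma|\log^{1/2}(2+|\sigma|)\bigr).
\]

\emph{Step 3. Gluing.} Take a Whitney partition of unity $(\chi_i)$ of $D$. Here $\chi_i$ is supported in $B(y_i,r_i)$ with $r_i=d(y_i)/4$, $|\nabla\chi_i|\le C/r_i$, and the doubled balls have bounded overlap. Apply the previous steps to $\Phi^i(z)=(\chi_iF)(y_i+r_iz)$. By Maxwell's equations, $|\sigma^i(z)|\le C(J+|F|)(y_i+r_iz)$. With $z_i=(y-y_i)/r_i$, set
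\[
G(y)=\sum_ir_iG_{\Phi^i}(z_i),\qquad(R,\,a-1,\,c-1)(y)=\sum_i(R_{\Phi^i},a_{\Phi^i},c_{\Phi^i})(z_i).
\]
Since $d\le6r_i$ on $B(y_i,2r_i)$, we obtain \eqref{d1}--\eqref{d3}. Bounded overlap and \eqref{J} give $G\in H^1$, $a\in L^2$ and $c\in L^1$.

For the last assertion we use Fuglede's argument. Choose smooth $G_l$ with $\sum_l\|G_l-G\|_{H^1}<\infty$, and add $\sum_l(\|G_l-G\|_\XX+\|\nabla G_l-\nabla G\|_\XX)$ to $a$. The chain rule for $G_l\circ Y$ then passes to the limit. We put $a=\infty$ on a Borel null set containing all the exceptional points.
\end{proof}

Call an absolutely continuous solution of $\dot X=v(P)$, $\dot P=K(t,X,P)$ in $\UU$ \emph{good} if $\int(a^2+c)(t,X(t))\,dt<\infty$. We compare two good curves through the pointwise inequalities above, as is done for Sobolev fields in \cite{CC}. The factor $1/d$ in \eqref{d3} will be harmless, because two curves leaving the boundary with the same position and velocity are at distance $o(d)$.

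\begin{lem}\label{lem:un}
Let $(X_i,P_i)$, $i=1,2$, be good curves on $(t_*,t_*+\tau)$ with the same limit at $t_*$. Suppose that $d(t,X_i(t))\ge C^{-1}(t-t_*)$. Then they coincide near $t_*$. The same holds backward in time.
\end{lem}

\begin{proof}
Take $t_*=0$ and $Y_i=(t,X_i)$, and let $\delta$ denote the difference between the two curves. Put
\[
\bar a=a(Y_1)+a(Y_2),\qquad\bar c=c(Y_1)+c(Y_2),\qquad N(t)=\sup_{0<s\le t}\frac{|\delta X(s)|}s\le2 .
\]
Reducing $\tau\le1$, we may suppose $\eps=\int_0^\tau\bar a$ as small as we wish.

Let $G_i$ be the absolutely continuous representative of $G\circ Y_i$. Then $\|\dot G_i\|_\XX\le C\bar a$ and $\|G_1-G_2\|_\XX\le t\bar aN$ a.e. Since $\bar a$ is integrable, the essential lower limit of $t\bar a(t)$ at $0$ vanishes, so $G_1(0)=G_2(0)$. We subtract this common value from both, and then $\|G_i\|_\XX\le C\eps$.

Put $A_i(t)=\nabla_pG_i(t,P_i(t))$. By \eqref{d1} and the chain rule,
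\[
P_i(t)-P_i(0)=G_i(t,P_i(t))-\int_0^tA_i\dot P_i\,ds+\int_0^tR(Y_i,P_i)\,ds .
\]
In the difference of the two equations we integrate by parts:
\[
\int_0^t(A_1\dot P_1-A_2\dot P_2)=\int_0^t\delta A\,\dot P_1+A_2(t)\,\delta P(t)-\int_0^t\dot A_2\,\delta P .
\]
We have $|A_2|\le C\eps$, $|\dot P_i|+|\dot A_2|\le C\bar a$, and
\begin{align*}
|G_1(t,P_1)-G_2(t,P_2)|+|\delta A|&\le Ct\bar aN+C\eps|\delta P|,\\
|R(Y_1,P_1)-R(Y_2,P_2)|&\le C\bar c\,\omega(N)+C\bar a|\delta P| .
\end{align*}
Set $w(t)=\int_0^t(\bar a^2+\bar c)\,\omega(N)\,ds$ and $I(t)=\int_0^t\bar a|\delta P|\,ds$. After absorbing the term $C\eps|\delta P(t)|$, we get
\[
|\delta P(t)|\le Ct\,\bar a(t)N(t)+Cw(t)+CI(t)\qquad\text{for a.e. }t .
\]
Multiplying by $\bar a$ and integrating gives $I\le Cw+C\eps(w+I)$, so $I\le Cw$. Since $|\delta\dot X|\le|\delta P|$, another integration gives $|\delta X(t)|\le Ctw(t)$, that is, $N\le Cw$. Thus $\dot w\le C(\bar a^2+\bar c)\,\omega(w)$ and $w(0)=0$. As $\int_0ds/\omega(s)=\infty$, Osgood's lemma gives $w=0$. The backward case is identical.
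\end{proof}

We now need Smirnov's theorem \cite{Sm}, in the form used by Bianchini and Bonicatto \cite{BB}, whose way of disintegrating an equation along curves we follow.

\smallskip\noindent
\emph{Let $w\ge0$ and $\mathbf b$ be Borel on $\R^{1+6}$. Suppose that $w(1,\mathbf b)$ is integrable and compactly supported, and that its divergence is a finite measure $\mathfrak m$. Then there is a finite measure on the absolutely continuous integral curves $Z:[t^-,t^+]\to\R^{1+6}$ of $(1,\mathbf b)$ whose occupation measure is $w\,dz$, and under which $Z(t^-)$ and $Z(t^+)$ have distributions $\mathfrak m^+$ and $\mathfrak m^-$.}

\begin{proof}[Proof of Theorem \ref{th:tr}]
\emph{Step 1. Arcs.} We apply this result with $\mathbf b=(v,K)$, to $w=\one_\UU$ and to $w=u\one_\UU$. The divergences $\mathfrak m_1$ and $\mathfrak m_u$ are finite measures. To see it, insert the cutoff $\min(1,\operatorname{dist}(p,\partial V)/\eps)$ in \eqref{weaktr}; the extra term is at most $C\|w\|_\infty\|F\|_{L^1}\|\varphi\|_\infty$. By \eqref{weaktr}, $\mathfrak m_u$ has density $S$ in $\UU$ and $-\gamma u\,\nu\cdot(1,v)$ on $\Gamma$. The same holds for $\mathfrak m_1$, with $S=0$ and trace $1$.

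The curves stay in $\overline\UU$ and spend no time on $\partial\UU$. Cut each of them into its connected components in $\UU$, which we call arcs. This gives $\sigma$-finite measures $\eta_1,\eta_u$ on arcs, with the same occupation measures. Since $(t,X(t))$ is $C^1$ and stays in $\overline D$, a curve can meet $\Gamma$ only at an end point, and it lies in $\UU$ nearby. So the end points of arcs in $\UU\cup\Gamma$ are exactly those of the original curves, and they keep their distribution. Almost every arc is good, because $w$ is bounded and $a^2+c\in L^1(D)$.

The measure $\eta_1$ is carried by a Borel set $\mathcal G$ of good arcs with both ends on $\partial\UU$. By Lemma \ref{lem:un}, two good arcs which meet in $\UU$, or share an end point in $\Gamma$, agree as long as both exist. Hence the arcs of $\mathcal G$, together with their ends in $\Gamma$, are pairwise disjoint. They cover almost all of $\UU$. So $\eta_u$-almost every arc meets one of them, and is contained in it.

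\emph{Step 2. The equation along an arc.} Let $\vartheta$ be a bounded Borel function on $\mathcal G$. By disjointness it defines a function $\tilde\vartheta$ on $\UU\cup\Gamma$, constant on each arc of $\mathcal G$ and zero elsewhere. This function is Borel by the Lusin--Souslin theorem. Let $\theta\in C_c^1(\R)$ be a function of time. Assume that $\vartheta$ vanishes on the arcs having an end outside $\Gamma$ at a time in $\operatorname{supp}\theta$. Integrating $\tilde\vartheta\theta'$ along the arcs of $\eta_u$ gives
\[
\int_\UU u\,\tilde\vartheta\,\theta'=-\int_{\UU\cup\Gamma}\tilde\vartheta\,\theta\,d\mathfrak m_u=-\int_\UU S\,\tilde\vartheta\,\theta+\int_\Gamma\gamma u\,\tilde\vartheta\,\theta\;\nu\cdot(1,v).
\]
We rewrite each term by means of $\eta_1$:
\[
\int\vartheta(Z)\Bigl\{\int_{t^-}^{t^+}\bigl(u(Z)\theta'+S(Z)\theta\bigr)dt-\bigl[\theta\,\gamma u(Z)\bigr]_{t^-}^{t^+}\Bigr\}\,d\eta_1(Z)=0 .
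\]
Here $\vartheta$ is arbitrary, subject to the support condition. Let $\theta$ run through a countable family which is dense in $C_c^1$ of every rational interval. We conclude that, for $\eta_1$-a.e.\ arc, $u\circ Z$ belongs to $W^{1,1}$, has derivative $S\circ Z$, and has limit $\gamma u$ at each end lying in $\Gamma$.

\emph{Step 3. Conclusion.} Let $\varphi$ be smooth and vanish near $\partial\UU\setminus\Gamma$. Apply the chain rule to $\beta(u)\varphi$ on each arc and integrate against $\eta_1$. This gives \eqref{weaktr} for $\beta(u)$, $\beta'(u)S$ and $\beta(\gamma u)$, for such $\varphi$. In particular $\Lambda_F\beta(u)=\beta'(u)S$ in $\UU$, so $\beta(u)$ has a weak trace. The same test functions identify it with $\beta(\gamma u)$ a.e.\ on $\Gamma$.
\end{proof}

\section{Vlasov--Maxwell and Vlasov--Maxwell--Boltzmann systems}

This section proves Theorem \ref{th:ex}.

\subsection{Approximation and a priori bounds}

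Let $\JJ_nu=\chi_n(\varrho_n*(\chi_nu))$, where $\varrho_n$ is an even mollifier and $\chi_n\in C_c^\infty(\Omega;[0,1])$ increases to $1$. Define $Q_n=Q_n^+-Q_n^-$ like $Q$, with $W$ multiplied by the symmetric factor
\[
\theta_n=\one_{\en+\en_*\le n}\,\bigl(1+(f+f_*+f'+f'_*)/n\bigr)^{-2}.
\]
By \eqref{cut}, $Q_n^\pm$ are Lipschitz on the positive cone of $L^1$. They are bounded by a constant $C_n$ and have bounded support in $p$, and $Q_n^-(f)\le C_nf$.

For a delay $\delta=\delta_n>0$, and with $\phi_n=\gamma_+f_n/M$, we solve
\begin{equation}\label{app}
\begin{gathered}
\Lambda_{\tilde F_n}f_n=Q_n(f_n),\qquad\tilde F_n(t)=\JJ_nF_n(t-\delta),\qquad\gamma_-f_n(t)=M\,\PP\phi_n(t-\delta),\\
\partial_tE_n=\curl B_n-\JJ_nj_n,\qquad\partial_tB_n=-\curl E_n,\qquad\nn\times E_n=0 .
\end{gathered}
\end{equation}
The data are $(f_{in},F_{in})$, and we set $F_n=F_{in}$ and $\phi_n=1$ for $t<0$.

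On each interval $[i\delta,(i+1)\delta]$ the inflow and the force are already known. The force is smooth in $(x,p)$ and vanishes near the wall. The inflow problem is solved by characteristics \cite{BP} and a contraction in $L^1$. The solution is non-negative because $Q_n(f)+C_nf\ge0$, and it obeys the chain rule and the Green formula. Then $F_n$ is given by the unitary Maxwell group.

Let $d_n\,dp$ be the first marginal of $\theta_n(f'f'_*-ff_*)\log\frac{f'f'_*}{ff_*}\,W$, with $f=f_n$.

\begin{lem}\label{lem:ap}
If $\delta_n\to0$ fast enough, then, locally uniformly in $t$,
\begin{multline}\label{ap}
\FF(f_n(t),F_n(t))+\int_{t-\delta}^t\int_{\Sigma_+}h(\phi_n)\,d\mu\,d\sigma\,ds\\
+\int_{-\delta}^{t-\delta}\DD(\phi_n)\,ds+\frac14\int_0^t\!\!\int_\OO d_n\le\FF(f_{in},F_{in})+o(1),
\end{multline}
and $\int_\OO f_n(t)\to\int_\OO f_{in}$.
\end{lem}

\begin{proof}
Along the characteristics,
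\[
\Lambda_{\tilde F_n}\bigl(Mh(f_n/M)\bigr)=Q_n(f_n)\log(f_n/M)+\Theta^{-1}(f_n-M)\,v\cdot\tilde E_n .
\]
On each time step the data have finite entropy and energy, by induction, and $|p|$ changes by a bounded amount. The only term on the right which is not plainly integrable is $Q_n^+\log^-f_n$. It has a sign, so the identity can be integrated, using $\log(f_n+\eps)$ and monotone convergence. We symmetrize the collision term and add the energy identity for $F_n$. The left side of \eqref{ap} then equals
\[
\FF(f_{in},F_{in})+\frac1\Theta\int_0^t\!\!\int_\Omega j_n(s)\cdot\JJ_n\bigl(E_n(s-\delta)-E_n(s)\bigr).
\]
Now $\|\partial_t\JJ_nE_n\|_{L^\infty}\le C_n(\|F_n\|_{L^2}+\|j_n\|_{L^1})$, with $C_n$ independent of $\delta$, and $\|j_n\|_{L^1}^2\le C(1+\FF)\int f_n$. The mass balance reads
\begin{equation}\label{mass}
\int_\OO f_n(t)+\int_{t-\delta}^t\int_{\Sigma_+}\phi_n\,d\mu\,d\sigma\,ds=\int_\OO f_{in}+\delta\,|\partial\Omega| .
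\end{equation}
So the error term is at most $CC_n\delta\int_0^t(1+\sup_{[0,s]}\FF)\,ds$. If $C_n\delta_n\to0$, Gronwall's lemma gives \eqref{ap}. Finally, $h$ is superlinear and the time window has length $\delta_n$. By \eqref{ap}, the boundary term in \eqref{mass} therefore tends to zero.
\end{proof}

\subsection{Passing to the limit in the interior}

We work on $(0,T)$ with $T$ arbitrary, and extract subsequences diagonally. By \eqref{ap}, the functions $(1+|v|)f_n(t)$ lie in a weakly compact subset of $L^1(\OO)$. In particular $m_n=\int(1+|v|)f_n\,dp$ is equi-integrable. For all $\lambda>1$,
\begin{equation}\label{ark}
Q_n^-\le C(1+|v|)\,m_nf_n,\qquad Q_n^+\le\lambda Q_n^-+d_n/\log\lambda .
\end{equation}
Hence $\one_{f_n<k}Q_n^\pm$ is weakly compact in $L^1$ on bounded sets of momenta. We may assume that, weakly, for every integer $k$,
\[
f_n\wto f,\quad F_n\wto F,\quad f_n\wedge k\wto g_k,\quad\gamma f_n\wedge k\wto\gamma g_k,\quad\one_{f_n<k}Q_n^\pm\wto S_k^\pm .
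\]
The last three limits increase with $k$. We define $\gamma f=\lim_k\gamma g_k\in[0,\infty]$.

The equation $\Lambda_{\tilde F_n}(f_n\wedge k)=\one_{f_n<k}Q_n$ makes $f_n\wedge k$ weakly equicontinuous in time, and $F_n$ is so as well. Moreover $\sup_{n,t}\|(f_n(t)-k)_+\|_{L^1}\to0$ as $k\to\infty$. So $f_n(t)$, $f_n(t)\wedge k$ and $F_n(t)$ converge weakly for every $t$, the limits are weakly continuous, and
\begin{equation}\label{unif}
\sup_{t\le T}\|f(t)-g_k(t)\|_{L^1}\to0 .
\end{equation}
The mass is conserved by Lemma \ref{lem:ap}. The evolution equations in \eqref{mx} and the identity $\partial_t\rho+\dv j=0$ pass to the limit by linearity. Together they propagate the two constraints.

Since $\tilde F_n\wto F$ in $L^2$, Lemma \ref{lem:av} shows that
\begin{equation}\label{gk}
(g_k,\ S_k^+-S_k^-,\ f_{in}\wedge k,\ \gamma g_k)\quad\text{satisfies \eqref{green}.}
\end{equation}
It also shows that the momentum averages of $f_n$ converge strongly in $L^1$, and that $m_n\to m=\int(1+|v|)f\,dp$ in $L^1$ and a.e.

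We identify the collision term as in \cite{DLb}. The functions
\[
(1+|v|)(1+|v_*|)\,f_nf_{n*}/(1+m_n)
\]
are weakly compact in $L^1(dt\,dx\,dp\,dp_*)$. Indeed, their integral over the set where $f_n(p)+|p|>\lambda$ is at most that of $(1+|v|)f_n$ over this set, and likewise for $p_*$. Tensor test functions and the strong convergence of averages identify their limit. By \eqref{cut},
\[
\frac{f_nf_{n*}}{1+m_n}\wto\frac{ff_*}{1+m}\qquad\text{in }L^1(dt\,dx\,dW).
\]
The factor $\theta_n\le1$ tends to $1$ locally in measure, so it can be inserted on the left. Using the symmetry of $W$ and taking marginals, we get $Q_n^\pm/(1+m_n)\wto Q^\pm(f)/(1+m)$ in $L^1$. By equi-integrability, the part where $f_n\ge k$ is uniformly small for large $k$. Hence $S_k^\pm\nearrow Q^\pm(f)$ a.e.

Finally, let $d_\infty\in L^1$ be the absolutely continuous part of a weak-$*$ limit of $d_n$ in the space of measures. From \eqref{ark} with $\lambda=2$ we obtain
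\begin{equation}\label{dom}
S_k^++S_k^-\le C(1+|v|)\,m\,g_k+C\,d_\infty\qquad\text{a.e.}
\end{equation}

\subsection{The trace and the boundary condition}

\emph{Step 1. Renormalization.} We first check \eqref{J}. Jensen's inequality gives $\rho\log(2+\rho)\in L^1$. With $w=\int(1+\en)f\,dp\ge\rho$, we have $J\le C\sqrt{\rho w}$ and
\[
\sqrt{\rho w}\,\log^{1/2}(2+w)\le w+\rho\log(2+w)\le2w+\rho\log(2+\rho).
\]
So Theorem \ref{th:tr} applies to $g_k$, whose weak trace is given by \eqref{gk}. Let $\beta\in C^1$ have compactly supported derivative. Then \eqref{green} holds for
\[
\bigl(\beta(g_k),\ \beta'(g_k)(S_k^+-S_k^-),\ \beta(f_{in}\wedge k),\ \beta(\gamma g_k)\bigr)
\]
and all $\varphi$ supported in $\{|v|<1\}$. By \eqref{dom}, the source is dominated by $C_\beta(m+d_\infty)$ there. Letting $k\to\infty$, we obtain the renormalized Green formula for $f$ on $\{|v|<1\}$, where $\beta(\infty)$ means the limit of $\beta$ at infinity.

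\emph{Step 2. The trace is finite below the speed of light.} Take $\beta$ with $\beta(0)=0$ and $\beta=1$ on $[1,\infty)$, and apply Step 1 to $\beta_l=\beta(\cdot/l)$. We have $|\beta_l'(s)|\le C/(1+s)$ uniformly in $l\ge1$. By \eqref{dom}, $Q^\pm(f)/(1+f)$ is integrable on bounded sets of momenta. As $l\to\infty$, the left side of \eqref{green} therefore tends to zero, and we get
\[
\int_0^\infty\!\!\int_\Sigma\one_{\gamma f=\infty}\;\varphi\;\nn\cdot v=0 .
\]
Thus $\gamma f<\infty$ a.e.\ on $\{|v|<1\}$.

\emph{Step 3. The boundary condition.} We may assume that $\phi_n$ and $\PP\phi_n$ r-converge. Their limits are $\gamma_+f/M$ and $\gamma_-f/M$. Indeed, on bounded sets of momenta the truncation levels $k$ and $kM$ are comparable, and the time shift $\delta_n$ does not affect weak-$*$ limits. Proposition \ref{prop:wall} gives $\gamma_-f=\RR\gamma_+f$. With \eqref{gk}, this shows that the solution is quasi-bounded.

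In the relativistic case, Step 2 already says that $\gamma f$ is finite a.e. In the classical case the law is diffusive, so for a.e.\ $(t,x)$ the equivalence \eqref{iff} holds $\mu_x\otimes\mu_x$-a.e. Both traces are finite on $\{|v|<1\}$, which has positive $\mu_x$-measure. By Fubini's theorem they are finite a.e.

The free energy inequality now follows from \eqref{ap}, the weak lower semicontinuity of $\FF$, and the last assertion of Proposition \ref{prop:wall} on each interval $(0,t')$ with $t'<t$.

\emph{Step 4. Strong continuity.} In the relativistic case, apply Theorem \ref{th:tr} to $g_k$ with $\beta(s)=s^2$, on arbitrary time intervals. It shows that $g_k(t)^2$ is weakly continuous in $t$. Since $g_k(t)$ is so too, $g_k$ is continuous with values in $L^2(\Omega\times V)$ for every ball $V$. The energy bound and \eqref{unif} give $f\in C([0,\infty);L^1(\OO))$. This ends the proof of Theorem \ref{th:ex}.\qed

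\end{document}
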